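\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\title{\bf Normal numbers and Schmidt's discrepancy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Korobov asked how small the discrepancy of a sequence $(b^nz \bmod 1)_{n\ge0}$ can be. The best published upper bound is Levin's $(\log N)^2/N$, while Schmidt's lower bound for arbitrary sequences is $(\log N)/N$. For every base $b$ we construct a normal number which attains Schmidt's bound, up to a factor growing more slowly than every iterated logarithm, at all $N$ in a set with gaps $N^{o(1)}$. Apart from this factor, no sequence can do better on such a set. The same bound holds for all $N$ in intervals of length at most $N^{-\ve}$. It holds for all $N$ and all intervals after a rearrangement which moves the $n$-th term by $n^{o(1)}$ places. The digits are produced by a shift register whose feedback is a divided difference, with nodes determined by the digits themselves.
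\end{abstract}

\section{Introduction and statement of results}

Fix an integer $b\ge2$. For $z\in[0,1)$ put
$$
x_n=\langle b^{n-1}z\rangle,\qquad n\ge1,
$$
where $\langle\cdot\rangle$ is the fractional part. The discrepancy of points $y_1,\dots,y_N\in[0,1)$ is
$$
D_N(y_1,\dots,y_N)=\sup_I\left|\frac1N\,\#\{n\le N:\ y_n\in I\}-|I|\right|,
$$
where $I$ ranges over the subintervals of $[0,1)$. Wall~\cite{wall} showed that $z$ is normal in base $b$ precisely when $D_N(x_1,\dots,x_N)\to0$. In 1955 Korobov~\cite{koro} asked for the fastest possible rate. The question also has a finite counterpart: Aistleitner~\cite{ai} showed that upper bounds in Korobov's problem carry over to the normality measure of binary sequences.

Schmidt~\cite{schmidt} proved that there is an absolute constant $c_0>0$ such that any $M$ points satisfy
\begin{equation}\label{schmidt}
\max_{N\le M}ND_N(y_1,\dots,y_N)\ge c_0\log M .
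\end{equation}
The van der Corput sequence attains this order (see~\cite{kn}). For normal numbers the best published result is that of Levin~\cite{levin}, who in 1999 constructed a $z$ with
\begin{equation}\label{levin}
D_N(x_1,\dots,x_N)=\Oh\left(\frac{(\log N)^2}{N}\right).
\end{equation}
Becher and Carton~\cite{bc} extended his construction to a family of numbers with the same bound. Hofer and Larcher~\cite{hl1,hl2} proved that~\eqref{levin} is the exact order for Levin's number in every prime base. They comment in~\cite{hl2}:
\begin{quote}
``Each additional example with known exact discrepancy order $(\log N)^2/N$ in $N$ supports the hypothesis that such a rate in $N$ is best possible for the discrepancy of any normal number.''
\end{quote}

We show that the second logarithm can be removed once $N$ may be changed by $N^{o(1)}$. Let $\log^*N$ be the number of times that $\log_2$ must be applied to $N$ to reach a value $\le1$, and put
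$$
\omega(N)=\exp\exp(c\log^*N),
$$
where $c$ is a sufficiently large constant depending on $b$. This function is $o(\log\log\cdots\log N)$ for any fixed number of logarithms.

\begin{theorem}\label{th1}
For every $b\ge2$ there are a number $z$, normal in base $b$, and integers $N_1<N_2<\cdots$ with $N_{j+1}-N_j=N_j^{o(1)}$, such that
$$
D_N(x_1,\dots,x_N)\le\omega(N)\,\frac{\log N}{N}\qquad\textrm{for all }N\in\{N_1,N_2,\dots\}.
$$
\end{theorem}

This has two consequences in which $N$ is unrestricted.

\begin{theorem}\label{th2}
The number $z$ of Theorem~\ref{th1} has the following properties.
\begin{itemize}
\item[(a)] For every $\ve>0$, all $N\ge N(\ve)$ and all intervals $I$ of length at most $N^{-\ve}$,
$$
\big|\#\{n\le N:\ x_n\in I\}-N|I|\big|\le\omega(N)\log N .
$$
\item[(b)] There is a permutation $\pi$ of the positive integers with $|\pi(n)-n|\le n^{o(1)}$ such that
$$
D_N(x_{\pi(1)},\dots,x_{\pi(N)})\le\omega(N)\,\frac{\log N}{N}\qquad\textrm{for all }N\ge2 .
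$$
\end{itemize}
\end{theorem}

The small gaps are the point of Theorem~\ref{th1}. Levin's number is known to have discrepancy $\Oh((\log N)/N)$ along a sequence of doubly exponential growth~\cite[Example~1]{hl2}, but so sparse a set of $N$ escapes Schmidt's theorem altogether. A set with small gaps does not, and Theorem~\ref{th1} is optimal up to the factor $\omega(N)$.

\begin{theorem}\label{th3}
Let $0<\delta<1$, and let $N_1<N_2<\cdots$ satisfy $N_{j+1}-N_j\le N_j^{1-\delta}$ for large $j$. Then every sequence $(y_n)$ in $[0,1)$ satisfies
$$
\limsup_{j\to\infty}\frac{N_jD_{N_j}(y_1,\dots,y_{N_j})}{\log N_j}>0 .
$$
\end{theorem}

These results do not settle Korobov's problem in its original form. Between two consecutive $N_j$ we obtain only $D_N(x_1,\dots,x_N)\le N^{-1+o(1)}$. They do show that a lower bound for normal numbers exceeding Schmidt's by even a factor $\log\log\log N$ would have to come from the order of the terms inside stretches of length $N^{o(1)}$.

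In Section~\ref{sec2} we describe the method and reduce Theorem~\ref{th1} to a lemma on finite words. Section~\ref{sec3} contains three auxiliary results, and the construction follows in Section~\ref{sec4}. Theorems~\ref{th2} and~\ref{th3} are proved in Section~\ref{sec5}. Implied constants depend at most on $b$.

\section{Balanced words}\label{sec2}

Levin concatenates $b^L$ blocks of length $L$, where the $n$-th block is the image of the digits of $n$ under a Pascal matrix. If only the occurrences of a word in one residue class modulo $L$ are counted, the error is bounded. There are $L$ residue classes, and an interval is composed of $\Oh(L)$ intervals given by words. This accounts for the two logarithms in~\eqref{levin}.

We keep Levin's idea of driving the digits by linear forms in the digits of a counter $n$. However, the form used at a given moment will not depend on the position in a block. It will depend on the last few digits that were written, and on an index which takes only $\Oh((\log^*L)^2)$ values. This index replaces the $L$ residue classes. The price is that the counter has to rest at each value until all possible contents of the register have been passed through, which causes the gaps in Theorem~\ref{th1}.

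\begin{lemma}\label{main}
Let $L$ be sufficiently large and $\lambda=\log^*L$. There are a power $Q=b^m\le\lambda^{\Oh(1)}$, an integer $B\le Q^{\Oh(L/\lambda)}$ and a word $W$ over $\{0,\dots,Q-1\}$, beginning with $0$, with the following properties. The length $T$ of $W$ is a multiple of $B$, and $Q^L\le T\le Q^{2L}$. If the base $Q$ expansion of $y\in[0,1)$ begins with $W$, then for all multiples $N\le T$ of $B$
$$
ND_N\big(y,\langle Qy\rangle,\dots,\langle Q^{N-1}y\rangle\big)\le L\exp\exp(\Oh(\lambda)).
$$
\end{lemma}

To deduce Theorem~\ref{th1}, take these words for $L=2^\nu$, $\nu\ge\nu_0$. Write each letter as $m=m(\nu)$ digits in base $b$, and let the concatenation of all the words be the expansion of $z$. Let $N_1,N_2,\dots$ be the positions at which a multiple of $B$ letters of the current word has been completed.

The first $N$ letters of one word give rise to the terms $\langle b^eQ^ky\rangle$ with $0\le e<m$ and $0\le k<N$, for some $y$ as in the lemma. The preimage of an interval under multiplication by $b^e$ modulo one consists of $b^e$ intervals. So the counting error of these terms is at most $Q$ times the bound in the lemma. If $N_j$ lies in the word with parameter $L$, then the length of the preceding word shows that $L=\Oh(\log N_j)$. Summing the errors over the words gives the discrepancy bound of Theorem~\ref{th1}. The gaps are
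$$
mB\le\exp\big(\Oh(L(\log\lambda)/\lambda)\big)=N_j^{o(1)}.
$$
It follows that $ND_N(x_1,\dots,x_N)\le N^{o(1)}$ for all $N$, so $z$ is normal.

\section{Auxiliary results}\label{sec3}

Let $L$ be large, $\lambda=\log^*L$ and $q=\lfloor L/\lambda^2\rfloor$. Choose a prime $s$ with $100\lambda^2<s<200\lambda^2$, let $m$ be minimal with $2^m\ge s$, and put $Q=b^m$. Then $s\le Q\le\lambda^{\Oh(1)}$. Our alphabet is the ring
$$
F=\prod_{p^e\|b}\mathbb{F}_{p^{em}} .
$$
We identify it with $\{0,\dots,Q-1\}$ by any bijection which preserves $0$ and $1$. Each factor has at least $s$ elements. Hence there are \emph{nodes} $a_i\in F$, $i\in\mathbb{Z}/s\mathbb{Z}$, with $a_0=0$, which are distinct in every factor.

\subsection{Markers}

A word is called \emph{periodic} if it has a period $\le q$. By the theorem of Fine and Wilf~\cite{fw}, a word of length at least $p+p'$ with periods $p$ and $p'$ has the period $\gcd(p,p')$. We use two consequences without further comment. If two periodic factors of a word overlap in at least $2q$ letters, their union is periodic. A periodic word of length at least $2q$ has exactly one periodic extension by a letter on the right, and exactly one on the left.

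The next lemma is a quantitative relative of Krieger's marker lemma~\cite{kr}. Similar sets are used in string algorithms~\cite{bgp,kk}. The proof uses the deterministic coin tossing of Cole and Vishkin~\cite{cv}.

\begin{lemma}\label{markers}
There are an integer $\ell$ with $3q\le\ell=\Oh(L/\lambda)$ and a set of non-periodic words of length $\ell$, called \emph{markers}, such that
\begin{itemize}
\item[(a)] in any word, at most $9$ markers start in any $q$ consecutive positions;
\item[(b)] every non-periodic word of length at least $3\ell$ contains a marker;
\item[(c)] the word $10^{\ell-1}$ is a marker.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a two-sided infinite word. Let $S_0$ be the set of $n$ for which the factor on $[n,n+3q)$ is not periodic, and let the \emph{value} of $n$ be this factor, read as an integer. Two elements of $S_0$ at distance $\le q$ have different values. We construct sets $S_0\supset S_1\supset\cdots$, each with its own values, such that
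\begin{itemize}
\item[$(*)$] if two elements at distance $\le q$ have equal values, an element between them has a larger value.
\end{itemize}
Call $n\in S_k$ \emph{rising} if its value exceeds all values on $S_k\cap[n-q,n)$, and \emph{falling} if it exceeds all values on $S_k\cap(n,n+q]$. Let $S_{k+1}$ consist of the rising elements, and of the falling elements which have no rising element within distance $q$. For $n\in S_k$, the element of largest value in $[n-q,n+q]$ is rising or falling, by $(*)$. So $n$ is within distance $2q$ of $S_{k+1}$.

Split $S_{k+1}$ into maximal chains with consecutive distances $\le q$. In a chain either all elements are rising or all are falling, so the old values are strictly monotone along it. The last element of a chain gets the new value $0$. Every other element gets the position, counted from $1$, of the highest binary digit in which its old value differs from that of its successor.

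Suppose that $n<n'\le n+q$ get the same new value $j$. Then $j\ge1$, and the $j$-th digit changes in the same direction on leaving $n$ and on leaving $n'$. It therefore changes in the opposite direction on leaving some element in between. By monotonicity a higher digit changes there as well. This proves $(*)$.

Each round replaces the largest value by at most its binary length. After $t=\Oh(\lambda)$ rounds all values lie in $\{0,1,2\}$. By $(*)$, any $q$ consecutive integers then contain at most $7$ elements of $S_t$. Whether $n\in S_t$ is determined by the factor on $[n-3tq,n+3tq+3q)$, which has length $\ell=6tq+3q$. We declare a word of length $\ell$ to be a marker if it forces $n\in S_t$ in this way, or if it is non-periodic but becomes periodic on deleting its first or its last letter.

Clearly (c) holds. Two non-periodic factors of length $\ell$ which become periodic on deleting the first letter cannot start at distance $\le q$, since the union of their periodic parts would contain the second one. The same holds for the last letter, and (a) follows.

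A word as in (b) has a non-periodic factor of length $\ell$. If it also has a periodic one, then it has two adjacent factors of different types, and one of them is a marker. Otherwise, number its positions from $0$ and extend it arbitrarily. Then $S_0$ meets $[\ell,2\ell)$. An element of $S_t$ within distance $2tq$ gives a marker inside $[0,3\ell)$.
\end{proof}

From now on put
$$
R=3\ell,\qquad K=R-\ell+1,\qquad d=2R+2 .
$$
These numbers are $\Oh(L/\lambda)$. By part (a), a word of length at most $6L$ contains fewer than $s$ occurrences of markers.

\subsection{Divided differences}

For $h\in F[X]$, the divided difference $h[\xi_0,\dots,\xi_k]$ is the coefficient of $X^k$ in the remainder of $h$ modulo $(X-\xi_0)\cdots(X-\xi_k)$. Repeated nodes are allowed. To an integer $n=\sum n_kQ^k\ge0$ with digits $n_k\in F$ we attach the polynomial
$$
h_n(X)=X^K\sum_k n_kX^k .
$$
Take a list of nodes $\xi_1,\dots,\xi_{K+r}$, and for $1\le j\le r$ an index $\iota_j\in[1,j]$ such that $\xi_{K+j}$ differs from all $\xi_k$ with $k<\iota_j$. A \emph{cell of rank $r$} is the set of all $n\ge0$ for which the $r$ numbers
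\begin{equation}\label{forms}
h_n[\xi_{\iota_j},\dots,\xi_{K+j}],\qquad1\le j\le r,
\end{equation}
have prescribed values. Thus each condition adds one node to the list, and it uses a final segment of the list which has at least $K+1$ entries and contains all copies of the new node.

The following lemma is a form of Hermite interpolation. It is closely related to the construction of Faure sequences~\cite{faure}.

\begin{lemma}\label{cells}
A cell of rank $r$ has exactly one element in each interval $[kQ^r,(k+1)Q^r)$, $k\ge0$. Hence any $Z$ consecutive nonnegative integers contain $ZQ^{-r}+\Oh(1)$ of its elements.
\end{lemma}

\begin{proof}
It suffices to show that the values~\eqref{forms} determine the lowest $r$ digits of $n$ when the other digits are given. We may work in one of the fields which make up $F$. Let $h$ be a multiple of $X^K$ of degree less than $K+r$ on which all $r$ forms vanish. Subtract from $h$ its remainder modulo $\prod_{k\le K}(X-\xi_k)$. This remainder has degree less than $K$, so the forms also vanish on the resulting polynomial $\tilde h$.

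If $\tilde h=G\prod_{k<K+j}(X-\xi_k)$, then the $j$-th form takes the value
$$
G(\xi_{K+j})\prod_{k<\iota_j}(\xi_{K+j}-\xi_k),
$$
so $G(\xi_{K+j})=0$. By induction $\tilde h$ is divisible by a polynomial of degree $K+r$, and hence $\tilde h=0$. Thus $h$ has degree less than $K$, which forces $h=0$.
\end{proof}

\subsection{Run lengths}

Periodic stretches contain no markers, so they need a separate rule. Their lengths must follow a geometric law, but their total length must not fluctuate. The next lemma provides both properties.

A \emph{cylinder of rank $r$} is the set of sequences $\tau=(\tau_0,\tau_1,\dots)$ over $F$ whose first $r$ terms are prescribed. An \emph{expansion} of a function is a representation $\sum_k\alpha_k\one_{C_k}$ by finitely many cylinders, or cells, $C_k$. If $C_k$ has rank $r_k$, we call $\sum|\alpha_k|$ the \emph{norm} and $\sum\alpha_kQ^{-r_k}$ the \emph{mean} of the expansion.

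Let $g_0(\tau)$ be the number of initial zeros of $\tau$, and $\eta(\tau)$ the number of initial zeros of $(\tau_d,\tau_{d+1},\dots)$. We only consider sequences with $\eta(\tau)<L$.

\begin{lemma}\label{runs}
There are integer-valued functions $g_1,\dots,g_{Q-1}$ with $0\le g_\beta\le\max(g_0,R)$ such that
\begin{itemize}
\item[(a)] for fixed $\tau_d,\tau_{d+1},\dots$ we have $\sum_{\beta=1}^{Q-1}\sum_{\tau_0,\dots,\tau_{d-1}}g_\beta(\tau)=Q^d$;
\item[(b)] for $j\ge0$ the functions $\one[g_\beta\ge j]$ have expansions of norm at most $Q^2$, and the average of their means over $1\le\beta\le Q-1$ is $Q^{-j}$;
\item[(c)] $g_\beta(\tau)=g_0(\tau)$ if $\tau$ begins with $0^d$, or with $0^j10$ for some $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_L\in\{1,\dots,R\}$ so that no value occurs more than $\lambda^2$ times. Choose $2L$ distinct words $\sigma_\nu,\sigma'_\nu$ of length $d$, $1\le\nu\le L$, where $\sigma_\nu$ begins with $0^{k_\nu}11$ and $\sigma'_\nu$ begins with $0^{k_\nu-1}11$. This is possible since $Q^R\ge2L$. Let
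$$
C_\nu=\{\tau\textrm{ begins with }\sigma_\nu,\ \eta(\tau)\ge\nu\},\qquad
C'_\nu=\{\tau\textrm{ begins with }\sigma'_\nu,\ \eta(\tau)=\nu-1\},
$$
and define
$$
g_\beta=g_0-\sum_\nu\one_{C_\nu}+\one[\beta=1]\sum_\nu\one_{C'_\nu}.
$$
The three terms contribute $Q^d-1+(Q-1)\eta$, $-(Q-1)\eta$ and $1$ to the sum in (a). For (b), note that
$$
\one[g_\beta\ge j]=\one[g_0\ge j]+\sum_{\nu:\,k_\nu=j}\big(\one[\beta=1]\one_{C'_\nu}-\one_{C_\nu}\big).
$$
Here $C_\nu$ is one cylinder of rank $d+\nu$, and $C'_\nu$ consists of $Q-1$ such cylinders. So their contributions to the average mean cancel, and the norm is at most $1+Q\lambda^2\le Q^2$. The remaining assertions are immediate from the definition.
\end{proof}

We apply the lemma to the sequences $\tau(i,n)$ given by
$$
\tau_k(i,n)=h_n[a_i,\dots,a_i]\qquad(K+k+1\textrm{ copies of }a_i).
$$
In particular $\tau(0,n)$ is the digit sequence of $n$. The term $\tau_k(i,n)$ is $n_k$ plus a linear function of the higher digits of $n$. Hence, for $Q^d\le n<Q^L$, both $\eta(\tau(i,n))$ and $g_\beta(\tau(i,n))$ are less than $L$.

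\section{Proof of Theorem~\ref{th1}}\label{sec4}

We have to prove Lemma~\ref{main}. For $1\le H<Q^{L-d}$ let $I_H$ be the set of integers in $[HQ^d,(H+1)Q^d)$. For each $H$ we construct a finite Markov chain which writes letters. We then turn it into a cyclic word and join these words.

\subsection{The shift register}\label{chain}

A state consists of a word $u$ of length $R+1$, an index $i\in\mathbb{Z}/s\mathbb{Z}$ and a counter $n\in I_H$. If $u$ is periodic, it also includes an integer $j\ge0$. We assign weights to the states as follows.
\begin{itemize}
\item If $u$ is non-periodic, the state $(u,i,n)$ has weight $1$.
\item If $u$ is periodic, the state $(u,i,n,j)$ has weight $\#\{\beta:\ g_\beta(\tau(i,n))>j\}$. States of weight $0$ are omitted.
\end{itemize}
Here and below $\beta$ ranges over $1,\dots,Q-1$.

A step from a non-periodic state starts with a \emph{refresh}: independent uniformly distributed elements of $F$ are added, in $F$, to the digits of $n$ at the positions in a set $C(u)\subset[0,d)$. The only purpose of the refresh is to make the chain irreducible. To define $C(u)$, put $p_0=d$ and $p_{k+1}=\lceil\log_Qp_k\rceil$, and stop at $p_\kappa=0$. Then $\kappa=\Oh(\lambda)$ and $p_1+\dots+p_\kappa=\Oh(\log L)$. Let $\Omega_k$ be the set of subset sums of $p_1,\dots,p_k$, so that $\Omega_0=\{0\}$. Say that $u$ has \emph{offset} $e$ if it contains a marker which is preceded by exactly $e$ letters. If $u$ has no offset in $\Omega_\kappa$, let $C(u)=\emptyset$. Otherwise, read the last $p_k$ letters of $u$ as an integer in base $Q$, for $1\le k\le\kappa$, and let $C(u)$ consist of those of these integers which are less than $d$. The empty word is read as $0$.

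Now write $u=\alpha v$, where $\alpha$ is a letter. We call $v$ the \emph{middle} of the step. The chain writes a letter $f$ and replaces $u$ by $vf$, according to the following rules.
\begin{itemize}
\item[(T1)] Suppose that $v$ is non-periodic. For $0\le k\le K$ let $\nu_k$ be the number of markers which start in the first $k$ positions of $v$. Write
$$
f=\alpha+h_n[a_{i+\nu_0},\dots,a_{i+\nu_K}]
$$
and move to $(vf,i+\nu_1,n)$.
\item[(T2)] Suppose that $v$ is periodic and $u$ is not. Choose $\beta$ uniformly, put $j=g_\beta(\tau(i,n))$, and apply (T3) in the same step.
\item[(T3)] Suppose that $v$ is periodic and $j$ is given. If $j>0$, write the periodic continuation $f$ of $v$ and move to $(vf,i,n,j-1)$. If $j=0$, write one of the other $Q-1$ letters, chosen uniformly, and move to $(vf,i,n)$.
\end{itemize}

The weights are stationary. The refresh clearly preserves them. If $v$ is non-periodic, a state with word $vf$ has exactly one predecessor under (T1). If $v$ is periodic, fix $i$ and $n$. The weight with which (T3) is applied to a given $j$ is
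$$
\#\{\beta:g_\beta=j\}+\#\{\beta:g_\beta>j\}=\#\{\beta:g_\beta\ge j\},
$$
where the first term comes from the $Q-1$ non-periodic words $\alpha v$. For $j>0$ this is the weight of the new state. For $j=0$ it equals $Q-1$, and it is divided equally among $Q-1$ non-periodic states.

For a word $w$ with $|w|\ge R+1$, let $\mu_H(w)$ be the sum, over the states whose word is a prefix of $w$, of the weight times the probability of writing the rest of $w$. For a shorter word, sum over its extensions to length $R+1$. Stationarity gives
\begin{equation}\label{flow}
\sum_{f\in F}\mu_H(fw)=\mu_H(w)=\sum_{f\in F}\mu_H(wf).
\end{equation}
As $n$ runs through $I_H$, the first $d$ terms of $\tau(i,n)$ run through $F^d$ and the others are constant. By Lemma~\ref{runs}(a), the states with a given word $u$ therefore have total weight $sQ^d$, whether or not $u$ is periodic. Thus
\begin{equation}\label{short}
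\mu_H(w)=sQ^{d+R+1-|w|}\qquad\textrm{for }|w|\le R+1 .
\end{equation}

\subsection{Counting long words}

Put $E=s(2Q^2)^s$.

\begin{lemma}\label{count}
Let $1\le J<Q^{L-d}$ and $|w|\ge R+1$. Then
$$
\sum_{H=1}^J\mu_H(w)-JsQ^{d+R+1-|w|}=
\begin{cases}
\Oh(E)&\textrm{if $w$ is non-periodic and }|w|\le3L,\\
\Oh(QLE)&\textrm{if $w$ is periodic and }|w|\le2L.
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $w$ be non-periodic of length $R+1+r$, and fix the initial index $i$. Then $w$ determines the index, the middle and the refreshed positions in each of the $r$ steps. We condition on the elements added in the refreshes. If $n$ is the initial counter, the polynomial used in any given step is then $h_n$ plus a polynomial which does not depend on $n$.

Call a step \emph{ordinary} if its middle is non-periodic. The other steps form maximal \emph{runs}. There are at most $s$ runs, because consecutive runs are separated by a marker. The counter does not change after the first refresh of a run. The contribution of $(i,n)$ to $\mu_H(w)$ is a product of the following factors.

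An ordinary step contributes the indicator that one divided difference of $h_n$ has a prescribed value. A run of $k$ steps which begins and ends in non-periodic states contributes
$$
(Q-1)^{-2}\,\#\{\beta:\ g_\beta=k-1\}.
$$
A run of $k$ steps which begins in a periodic initial state, or ends in a periodic final state, contributes
$$
(Q-1)^{-1}\,\#\{\beta:\ g_\beta\ge k\}.
$$
In the first of these two cases the factor includes the weight of the initial state, which must have $j=k-1$. No run is of both kinds, since $w$ is non-periodic. The argument of $g_\beta$ is a fixed translate of $\tau(i',n)$, where $i'$ is the index during the run. By Lemma~\ref{runs}(b), the factor of a run of $k$ steps has an expansion in cylinders of norm at most $2Q^2$ and mean $Q^{-k}$.

Multiply out these expansions. We claim that each resulting product of indicators describes a cell. Start a list with the first $K$ nodes of the first step, or with $K$ copies of $a_i$ if that step belongs to a run. Go through the steps in order. For an ordinary step append its last node. For a run, represented by a cylinder of rank $\rho$, append $\rho$ copies of its node $a_{i'}$.

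Since $w$ contains fewer than $s$ markers, the list consists of constant stretches with distinct values. An ordinary step uses the last $K+1$ entries of the current list. By Lemma~\ref{markers}(b) they are not all equal, so they include all copies of the new node. At the beginning of a run the list ends with exactly $K$ copies of $a_{i'}$. So each of the conditions on $\tau_0,\dots,\tau_{\rho-1}$ also uses all copies present at that moment. This proves the claim.

The contribution of $(i,n)$, as a function of $n$, thus has an expansion in cells of norm at most $(2Q^2)^s$ and mean $Q^{-r}$. Sum over the $JQ^d$ values of $n$ by Lemma~\ref{cells}, average over the refreshes, and sum over $i$. This gives the first estimate.

Now let $w$ be periodic. The chain continues it periodically for fewer than $L$ letters and then breaks the period. Hence $\mu_H(w)$ is the sum of $\mu_H(w')$ over $(Q-1)L$ non-periodic words $w'$ of length at most $3L$, which satisfy $\sum Q^{-|w'|}=Q^{-|w|}(1-Q^{-L})$. We apply the first estimate to these words. The missing part of the main term is at most $JsQ^{d-L}\le s$.
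\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{irred}
For each $H$ the chain is irreducible.
\end{lemma}

\begin{proof}
All states have positive stationary weight, so the states split into closed communicating classes. Write $\sim$ for membership in the same class. We prove the following statement by downward induction on $k$.
\begin{itemize}
\item[$(P_k)$] If $u$ has an offset in $\Omega_k$, the class of $(u,i,n)$ does not depend on the lowest $p_k$ digits of $n$.
\end{itemize}
The statement $(P_\kappa)$ is empty. Assume $(P_k)$ with $k\ge1$, put $p=p_k$, and let $u$ have the offset $e\in\Omega_{k-1}$. Both $e$ and $e+p$ lie in $\Omega_k$, and $e+p+\ell\le R$. So we can go back from $(u,i,n)$ by $p$ ordinary steps, with all refreshes adding zero. We reach a state $(u^-,i^-,n)$ with offset $e+p$.

Let $u'$ arise from $u$ by any change of the last $p$ letters. The $p$ steps leading from $u^-$ to $u'$ are ordinary, since the marker stays in their middles. They lead to the index $i$, since the markers which they add to the index lie within $u^-$. The counters for which these steps are taken, with all refreshes adding zero, form a cell of rank $p$. By Lemma~\ref{cells} this cell contains an $n'$ which differs from $n$ only in the lowest $p$ digits. Using $(P_k)$ twice, we obtain
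$$
(u,i,n)\sim(u^-,i^-,n)\sim(u^-,i^-,n')\sim(u',i,n')\sim(u',i,n)
$$
for every $n\in I_H$. Since $p_{k-1}\le Q^p$, we can choose $u'$ so that $C(u')$ contains any given position below $p_{k-1}$. Two states with word $u'$ which differ only in this digit of the counter have a common successor. This proves $(P_{k-1})$.

By $(P_0)$, the class of a state with offset $0$ does not depend on its counter. Every state leads to a state with offset $0$, because runs are finite and a marker moves one place to the left in each step.

From a state with offset $0$ we can write $10^R$, for a suitable counter. Indeed, each run among these $R+1$ steps begins and ends in non-periodic states. Let all refreshes add zero. For a run of $k$ steps it is enough, by Lemma~\ref{runs}(c), that $\tau$ begins with $0^{k-1}10$. Together with the conditions for the ordinary steps this gives, as in the proof of Lemma~\ref{count}, a cell of rank at most $2(R+1)=d$. This cell meets $I_H$.

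So every class contains a state $(10^R,i,n)$. Such a state has offset $0$ by Lemma~\ref{markers}(c), and hence its class depends only on $i$. Writing $10^R$ once more changes $i$ to $i+\nu$, where $\nu$ counts the markers in $10^R10^R$ which start at the positions $2,\dots,R+2$. We have $1\le\nu<s$, and $s$ is prime. Therefore there is only one class.
\end{proof}

A path which spells a word of length $6L$ has at most $s$ runs. It has at most $2^\kappa s$ nonempty refreshes, each of at most $\kappa$ digits. Hence $M\mu_H(w)$ is an integer for $|w|=6L$, where
$$
M=Q^{\kappa2^\kappa s}(Q-1)^{2s}\le\exp\exp(\Oh(\lambda)).
$$
For each such $w$ draw $M\mu_H(w)$ edges from its prefix of length $6L-1$ to its suffix of that length, and omit isolated vertices. This directed graph is balanced by~\eqref{flow} and connected by Lemma~\ref{irred}. An Euler circuit gives a cyclic word of length
$$
B=MsQ^{d+R+1}\le Q^{\Oh(L/\lambda)}
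$$
in which every $w$ with $|w|\le6L$ occurs exactly $M\mu_H(w)$ times.

\subsection{Joining the cyclic words}

The number of cyclic words is exponential in $L$, so the errors made in joining them have to cancel. As in Levin's construction, we arrange that the letters at the junction reveal the carry of the counter.

Let $n=HQ^d$, and let $\gamma_H\in[d,L)$ be the position of its lowest nonzero digit. We single out one path through the state $(10^R,0,n)$. On this path all refreshes add zero, and $\beta=1$ in every run. Going forward, each run is left with the letter which exceeds the periodic continuation by $1$ in $F$. Going backward, an ordinary step has a unique predecessor, and a run with index $i$ consists of $g_1(\tau(i,n))+1$ steps. We let such a run start from the word whose first letter exceeds the periodic extension by $1$.

The path has positive probability on each finite segment. By Lemma~\ref{runs}(c) it spells
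$$
U_H\,0^{R+\gamma_H}\,V_H,\qquad|U_H|=|V_H|=2L,
$$
where $U_H$ ends with $1$ and $V_H$ begins with $1$. This word has length at most $6L$, so it occurs in the $H$-th cyclic word. Cutting the cyclic word after $U_H$ gives a word
$$
W_H=0^{R+\gamma_H}V_H\cdots U_H
$$
of length $B$. For $J\le J_0=Q^{L-d}-2$, let $A_J(w)$ be the number of occurrences of $w$ in $W_1W_2\cdots W_{J_0+1}$ which start in the first $JB$ positions.

\begin{lemma}\label{join}
For $|w|\le2L$ we have $A_J(w)=M\sum_{H\le J}\mu_H(w)+\Oh(QE)$. The error is zero if $|w|\le R+1$.
\end{lemma}

\begin{proof}
The error is the sum, over the factorizations $w=w'w''$ into nonempty words, of
\begin{equation}\label{diff}
\begin{split}
&\#\{H\le J:\ U_H\textrm{ ends with }w',\ W_{H+1}\textrm{ begins with }w''\}\\
&\qquad-\#\{H\le J:\ U_H\textrm{ ends with }w',\ W_H\textrm{ begins with }w''\}.
\end{split}
\end{equation}
All $W_H$ begin with $0^{R+d}$, so~\eqref{diff} vanishes if $|w''|\le R+d$. This proves the last assertion. In a nonzero term, $w'$ ends with $1$, and for some $k\ge d$ the word $w''$ either equals $0^{R+k}$ or begins with $0^{R+k}1$. By Lemma~\ref{markers}(c) there are fewer than $s$ such factorizations. Fix one of them.

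We regard both terms of~\eqref{diff} as counting integers $n=HQ^d$ in $[Q^d,(J+1)Q^d)$. If $w''=0^{R+k}$, the condition on $w''$ says that the digit sequence $\tau(0,n)$ begins with
$$
0^d(Q-1)^{k-d}\quad\textrm{in the first term},\qquad0^k\quad\textrm{in the second term}.
$$
Here the exponents denote repetition of a digit. If $w''$ begins with $0^{R+k}1$, we split both terms into $Q-1$ parts, indexed by $1\le\rho\le Q-1$. In these parts $\tau(0,n)$ begins with
$$
0^d(Q-1)^{k-d}(\rho-1)\qquad\textrm{and}\qquad0^k\rho,
$$
respectively. In the former case $h_{n+Q^d}-h_n$ does not depend on $n$. In every case the zero run at the junction is described in the two terms by cylinders of equal rank, and these cylinders imply $Q^d\mid n$.

The index is $0$ at the junction, which determines it in all steps of $w$. Suppose that the letters at the ends of the other runs of $w$ are those prescribed for our paths, since otherwise both terms vanish. Each remaining condition then either prescribes the divided difference of an ordinary step, or has the form $g_1=j$ or $g_1\ge j$ for a run. Before the junction the conditions are the same in both terms. After the junction they differ only by the substitution of $h_{n+Q^d}$ for $h_n$, which translates the prescribed values.

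Multiply out as in the proof of Lemma~\ref{count}. The two terms of~\eqref{diff} become sums over $n$ of expansions in cells which have the same coefficients and the same ranks. Their means are equal, and their norms are at most $Q(2Q^2)^s$. By Lemma~\ref{cells}, the difference~\eqref{diff} is $\Oh(Q(2Q^2)^s)$.
\end{proof}

Put $W=W_1\cdots W_{J_0}$. Its length $T=J_0B$ lies between $Q^L$ and $Q^{2L}$. By~\eqref{short} and Lemmas~\ref{count} and~\ref{join}, for $|w|\le2L$ we have
\begin{equation}\label{final}
A_J(w)-JB\,Q^{-|w|}=
\begin{cases}
0&\textrm{if }|w|\le R+1,\\
\Oh(QME)&\textrm{if $w$ is non-periodic},\\
\Oh(QLME)&\textrm{if $w$ is periodic}.
\end{cases}
\end{equation}
Let $\theta=0.\theta_1\cdots\theta_{2L}$ in base $Q$. The interval $[0,\theta)$ is the disjoint union of the intervals which belong to the words $\theta_1\cdots\theta_{k-1}f$ with $k\le2L$ and $f<\theta_k$. There are fewer than $2LQ$ of these words.

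At most one of them is both periodic and longer than $R+1$. Indeed, if $\theta_1\cdots\theta_{k-1}f$ is such a word, then $f$ is the only periodic continuation of $\theta_1\cdots\theta_{k-1}$. Hence $\theta_1\cdots\theta_k$ is non-periodic, and so are all its extensions.

Summing~\eqref{final} therefore gives the error $\Oh(Q^2LME)$ for $[0,\theta)$. Replacing $W_{J_0+1}$ by any other continuation of $W$ changes the count by at most $2L$. An arbitrary endpoint lies between two consecutive multiples of $Q^{-2L}$, which costs at most $TQ^{-2L}\le1$ more. Since $Q^2ME\le\exp\exp(\Oh(\lambda))$, this proves Lemma~\ref{main}, and with it Theorem~\ref{th1}. \qed

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{sec5}

For a sequence $(y_n)$ put $\Delta_j=N_jD_{N_j}(y_1,\dots,y_{N_j})$, and let $N_0=\Delta_0=0$. Counting functions are monotone, so for $N_j\le N\le N_{j+1}$ and every interval $I$
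\begin{equation}\label{between}
\big|\#\{n\le N:\ y_n\in I\}-N|I|\big|\le\max(\Delta_j,\Delta_{j+1})+(N_{j+1}-N_j)|I| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
Part (a) follows from~\eqref{between} and Theorem~\ref{th1}, after increasing $c$.

For (b) we rearrange the $G=N_{j+1}-N_j$ terms $x_n$ with $N_j<n\le N_{j+1}$ among themselves. Their counting error is at most $\Delta=\Delta_j+\Delta_{j+1}$. So the $k$-th smallest of them is $k/G+\Oh((\Delta+1)/G)$. Likewise, the $k$-th smallest of the first $G$ terms of the van der Corput sequence is $k/G+\Oh((\log2G)/G)$.

Put our $G$ terms in the same relative order as these van der Corput terms. Corresponding terms then differ by $\Oh((\Delta+\log2G)/G)$. Hence every initial segment of the rearranged block has counting error $\Oh(\Delta+\log2G)$. The preceding blocks together have error $\Delta_j$. This gives the discrepancy bound, again after increasing $c$. No index is moved by more than $G$.
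\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $J$ be large, and put $\zeta=N_J^{\delta-1}$ and $\Delta=\max_{j\le J}\Delta_j$. By~\eqref{between}, the counting error is at most $\Delta+1$ for all $N\le N_J$ and all intervals $I\subset[0,\zeta)$. Select those of the terms $y_1,\dots,y_{N_J}$ which lie in $[0,\zeta)$ and divide them by $\zeta$. This gives at least $N_J^\delta-\Delta-1$ points, and every initial segment of them has counting error at most $2\Delta+2$. By~\eqref{schmidt},
$$
N_J^\delta-\Delta-1\le\exp\big((2\Delta+2)/c_0\big).
$$
Thus $\max_{j\le J}\Delta_j\ge\frac13c_0\delta\log N_J$ for all large $J$, which implies the theorem.
\end{proof}

\end{document}
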